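\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}

\title{\textbf{Gradient Multidegrees by Counting Monomials}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Micha{\l}ek, Sturmfels, Uhler and Zwiernik expressed the gradient multidegree
of an elementary symmetric polynomial in Eulerian numbers. Their proof rests
on toric geometry and on the theory of mixed Eulerian numbers. We give a short
proof that needs neither. One induction replaces the partial derivatives by
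squarefree monomials, and the binomial theorem counts the products of these
monomials.
\end{abstract}

\section{Introduction}

The gradient multidegree of a homogeneous polynomial lists the degrees of the
graph of its gradient map. For a hyperbolic polynomial, these numbers bound the
complexity of maximum likelihood estimation on the exponential varieties of
Micha{\l}ek, Sturmfels, Uhler and Zwiernik \cite{MSUZ}. Their main computation
\cite[Theorem 6.2]{MSUZ} determines the multidegree for all elementary
symmetric polynomials. That formula is the theorem we reprove here.

The argument in \cite{MSUZ} lifts the gradient map to the toric variety of a
hypersimplex, and it excludes base points orbit by orbit. It then passes to the
toric variety of a Minkowski sum, where the theorems of Bertini and Bernstein
produce a mixed volume. That volume is one of Postnikov's mixed Eulerian
numbers \cite{Pos}, and it is identified by a check, left to the reader,
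against a recursion of Croitoru \cite{Cro}. Other work offers further tools
for these steps. Al Ahmadieh, Kummer and Sorea \cite{AKS} resolve the gradient
map by a smooth toric variety. Liu \cite{Liu} interprets mixed Eulerian numbers
combinatorially, and Liu, Micha{\l}ek and Weigert \cite{LMW} give a closed
formula for them. We know of no earlier proof that avoids toric geometry and
mixed volumes.

Our proof computes a Hilbert function instead. It imports three textbook facts:
the degree of a projective variety is read off from its Hilbert polynomial,
integrality is tested by valuations, and Eulerian numbers are given by
the alternating sum (\ref{eq:euler}). No result of \cite{MSUZ} is assumed. We do
borrow from that paper the idea of comparing the partial derivatives with the
squarefree monomials, along with the identities (\ref{eq:identities}) from the
proof of its Lemma~6.4. The passage from multidegrees to Hilbert functions
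goes back to van der Waerden \cite{vdW}; see \cite{TV} for its relation to
reductions of ideals and to mixed volumes.

In Section~\ref{sec:hilbert} we state the formula (Theorem~\ref{thm:main}) and
translate it into a dimension count. Section~\ref{sec:reduction} shows that
monomials suffice for this count. Section~\ref{sec:count} carries it out and
finishes the proof. Section~\ref{sec:linear} is independent of
Sections~\ref{sec:reduction} and~\ref{sec:count}. It gives direct proofs of the
two general theorems in \cite{MSUZ} that connect the multidegree to statistics.

The whole computation is already visible for the cubic that accompanies the
reader through~\cite{MSUZ}.

\begin{example}\label{ex:running}
Let $f$ be the elementary symmetric cubic in four variables. We want the
dimension of the span of all products of $a$ variables and $b$ partial
derivatives of $f$. To leading order, we may use the six monomials
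$\theta_i\theta_j$ in place of the four derivatives. The products are then the
monomials of degree $a+2b$ with no exponent above $a+b$. Their number is
$$
\binom{a+2b+3}{3}-4\binom{b+2}{3}\;=\;
{\bf 1}\,\frac{a^3}{3!}+{\bf 2}\,\frac{a^2b}{2!}+{\bf 4}\,\frac{ab^2}{2!}
+{\bf 4}\,\frac{b^3}{3!}+\text{lower terms}.
$$
The bold coefficients form the gradient multidegree of $f$.
\hfill$\diamondsuit$
\end{example}

\section{Multidegrees and Hilbert Functions}\label{sec:hilbert}

Let $R=\C[\theta_1,\ldots,\theta_d]$, and let $R_a$ be its space of forms of
degree $a$. A product of subspaces of $R$ means the span of the products of
their elements. We abbreviate $\partial_i=\partial/\partial\theta_i$.

\begin{definition}
For a nonconstant form $f\in R$, let $X_f\subset\C\PP^{d-1}\times\C\PP^{d-1}$
be the closure of the graph of $\theta\mapsto\sigma=\nabla f(\theta)$. Let
$\alpha_i$ be the number of points cut out on $X_f$ by $d-i$ general
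hyperplanes in $\theta$ and $i-1$ general hyperplanes in $\sigma$. The
sequence $(\alpha_1,\ldots,\alpha_d)$ is the \emph{gradient multidegree} of
$f$, and $\alpha_d$ is the \emph{gradient degree}.
\end{definition}

The \emph{Eulerian number} $A(r,s)$ counts the permutations of $r$ letters that
have $s$ ascents. For $0\le s<r$ it has the classical expression
\cite[(6.38)]{GKP}
\begin{equation}\label{eq:euler}
A(r,s)\;=\;\sum_{j=0}^{s}(-1)^j\binom{r+1}{j}(s+1-j)^r .
\end{equation}
We write $E_m$ for the $m$-th elementary symmetric polynomial in
$\theta_1,\ldots,\theta_d$.

\begin{theorem}[{\cite[Theorem 6.2]{MSUZ}}]\label{thm:main}
Let $2\le m\le d$. The gradient multidegree of $E_m$ satisfies
$\alpha_i=(m-1)^{i-1}$ for $i<d-m+3$, and
$$
\alpha_i\;=\;\sum_{j=0}^{d-m}(d-m+1-j)\binom{d-1-j}{d-i}(m-1)^j\,
A(i-2-j,\,m-d+i-3)
$$
for $i\ge d-m+3$. The gradient degree is $\alpha_d=A(d-1,m-2)$.
\end{theorem}

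For $m=1$ the gradient is constant, so the multidegree is $(1,0,\ldots,0)$.
This agrees with the first formula. Our starting point for $m\geq 2$ is the
following standard lemma.

\begin{lemma}\label{lem:hilbert}
Let $V$ be the span of $\partial_1f,\ldots,\partial_df$. For all positive
integers $a$ and $b$,
$$
\lim_{r\to\infty}\frac{\dim R_{ra}V^{rb}}{r^{d-1}}\;=\;
\sum_{i=1}^d\alpha_i\,\frac{a^{d-i}}{(d-i)!}\,\frac{b^{i-1}}{(i-1)!}.
$$
\end{lemma}

\begin{proof}
Embed $X_f$ in a projective space by the monomials of bidegree $(a,b)$. A form
of bidegree $(ra,rb)$ vanishes on $X_f$ exactly when the substitution
$\sigma=\nabla f(\theta)$ turns it into zero. So the image has Hilbert function
$r\mapsto\dim R_{ra}V^{rb}$, and the limit is its degree divided by $(d-1)!$.
In terms of the two hyperplane classes, that degree is
$[X_f]\cdot(aH_\theta+bH_\sigma)^{d-1}
=\sum_i\binom{d-1}{i-1}\alpha_i\,a^{d-i}b^{i-1}$.
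\end{proof}

\section{From Derivatives to Monomials}\label{sec:reduction}

From now until the end of Section~\ref{sec:count}, we set $k=m-1$. Let $V$ be the
span of the partial derivatives of $E_{k+1}$, and let $W\supseteq V$ be the
span of all squarefree monomials of degree $k$. We shall see that high powers of
$V$ and $W$ differ only by a bounded shift.

The monomials of $E_k$ that contain $\theta_i$ add up to
$\theta_i\partial_iE_k$, and the others add up to $\partial_iE_{k+1}$. Hence
\begin{equation}\label{eq:identities}
\theta_i\,\partial_iE_k\;=\;E_k-\partial_iE_{k+1}
\qquad\text{and}\qquad
(d-k)\,E_k\;=\;\sum_{j=1}^d\partial_jE_{k+1}.
\end{equation}
In particular, $\theta_i\partial_iE_k\in V$ whenever $k<d$. This drives the
following induction.

\begin{lemma}\label{lem:valuation}
Let $v$ be a valuation of $\C(\theta_1,\ldots,\theta_d)$, trivial on $\C^*$,
with $v(\theta_1)\le\cdots\le v(\theta_d)$. If $0\le k<d$, then
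$v(\partial_jE_{k+1})\le v(\theta_1\cdots\theta_k)$ for some $j$.
\end{lemma}

\begin{proof}
We induct on $k$, for all $d$ at once. For $k=0$ both sides are $v(1)$. For
$k\ge1$, let $n\ge k$ be the last index with $v(\theta_n)=v(\theta_k)$, and put
$E'=E_k(\theta_1,\ldots,\theta_n)$. The induction hypothesis in $n$ variables
gives an index $i\le n$ with $v(\partial_iE')\le v(\theta_1\cdots\theta_{k-1})$.
Since $v(\theta_i)\le v(\theta_k)$, we get
$v(\theta_i\partial_iE')\le v(\theta_1\cdots\theta_k)$. Each remaining monomial
of $\theta_i\partial_iE_k$ is squarefree of degree $k$ and involves a variable
beyond $\theta_n$, so its value exceeds $v(\theta_1\cdots\theta_k)$. Therefore
$v(\theta_i\partial_iE_k)\le v(\theta_1\cdots\theta_k)$. By
(\ref{eq:identities}), this polynomial is a $\C$-linear combination of the
$\partial_jE_{k+1}$, so one of them obeys the same bound.
\end{proof}

Recall that the integral closure of a subring of a field is the intersection of
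the valuation rings of that field which contain the subring
\cite[Corollary 5.22]{AM}.

\begin{proposition}\label{prop:sandwich}
For $1\le k<d$ there is an integer $N\geq 0$ such that
$$
R_{a-kN}\,W^{b+N}\;\subseteq\;R_aV^b\;\subseteq\;R_aW^b
\qquad\text{for all $a\ge kN$ and $b\ge0$.}
$$
\end{proposition}

\begin{proof}
Consider a valuation ring of $\C(\theta_1,\ldots,\theta_d)$ that contains
$\C[V]$. By symmetry we may assume $v(\theta_1)\le\cdots\le v(\theta_d)$. Then
$\theta_1\cdots\theta_k$ has the least value among the monomials in $W$, and
Lemma~\ref{lem:valuation} shows that this value is nonnegative. So the
valuation ring contains $W$. Thus $\C[W]$ is integral over $\C[V]$, and hence
it is a finite $\C[V]$-module. Choose $N$ so that $W^0+\cdots+W^N$ generates
this module. Comparing degrees and using $V\subseteq W$, we find
$$
W^{b+N}\;=\;\sum_{j=0}^N W^jV^{b+N-j}\;\subseteq\;W^NV^b\;\subseteq\;R_{kN}V^b .
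$$
This gives the left inclusion. The right one is clear.
\end{proof}

\section{Counting Monomials}\label{sec:count}

It remains to compute $h(a,b)=\dim R_aW^b$. This number makes sense also for
$k=d$, and that case will start our recursion. For $a=0$ it is the Hilbert
function of a squarefree Veronese algebra, found by Katzman \cite{Kat}. The
first step below is the familiar sorting of monomials in such algebras
\cite[Chapter 14]{Stu}.

\begin{proposition}\label{prop:count}
For $1\le k\le d$, $a\ge0$ and $b\ge1$, the number $h(a,b)$ equals
$$
\binom{a+kb+d-1}{d-1}+\sum_{0\le q<\ell<k}(-1)^{\ell+q}\binom{d}{\ell}
\binom{\ell-1}{q}\binom{a+q}{q}\binom{(k-\ell)b+d-2-q}{d-1-q}.
$$
\end{proposition}

\begin{proof}
The monomials in $W^b$ are those of degree $kb$ with all exponents at most $b$.
Indeed, list the variables of such a monomial in order, with repetition, and
deal them cyclically into $b$ piles. Each pile receives $k$ distinct variables.
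So $h(a,b)$ counts the vectors $u\in\mathbb{Z}_{\ge0}^d$ with
$$
\textstyle\sum_iu_i=a+kb\qquad\text{and}\qquad\sum_i\min(u_i,b)\ge kb .
$$
Give an exponent $e$ the weight $x^{\min(e,b)}y^{e-\min(e,b)}$. With
$\xi=1/(1-x)$ and $\eta=1/(1-y)$, these weights add up to $\xi-x^b(\xi-\eta)$.
Writing square brackets for coefficients, we obtain
$$
h(a,b)=\Lambda\Bigl(\bigl(\xi-x^b(\xi-\eta)\bigr)^d\Bigr),
\qquad\text{where}\quad
\Lambda(\Phi)=\sum_{j=0}^a\,[x^{kb+j}y^{a-j}]\,\Phi .
$$
Expand the $d$-th power. The term $\Lambda(\xi^d)$ is the first binomial
coefficient in our formula. Since $\xi-\eta=(x-y)\xi\eta$, the term of index
$\ell\ge1$ is $(-1)^\ell\binom d\ell$ times
$$
x^{\ell b}\xi^{d-\ell}(\xi-\eta)^\ell\;=\;(x-y)\sum_{q=0}^{\ell-1}(-1)^q
\binom{\ell-1}{q}\,x^{\ell b}\,\xi^{d-q}\,\eta^{q+1}.
$$
On multiples of $x-y$ the sum $\Lambda$ telescopes:
$\Lambda((x-y)\Phi)=[x^{kb-1}y^a]\,\Phi$. Finally, the coefficient of
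$x^{kb-1}y^a$ in $x^{\ell b}\xi^{d-q}\eta^{q+1}$ is zero for $\ell\ge k$, and it
is $\binom{(k-\ell)b+d-2-q}{d-1-q}\binom{a+q}{q}$ for $\ell<k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:count}, $h(a,b)$ is a polynomial of degree $d-1$.
For $p+q=d-1$, its coefficient of $a^qb^p/(q!\,p!)$ is
\begin{equation}\label{eq:gamma}
\gamma_q(d)\;=\;k^{p}+\sum_{\ell=q+1}^{k-1}(-1)^{\ell+q}\binom d\ell
\binom{\ell-1}{q}(k-\ell)^{p}.
\end{equation}
For large $r$, Proposition~\ref{prop:sandwich} places $\dim R_{ra}V^{rb}$
between $h(ra-kN,rb+N)$ and $h(ra,rb)$. These two polynomials in $r$ have the
same leading term. Lemma~\ref{lem:hilbert} now gives
$$
\alpha_i\;=\;\gamma_q(d)\qquad\text{with $q=d-i$ and $p=i-1$.}
$$
If $i<d-m+3$ then $q\ge k-1$, the sum in (\ref{eq:gamma}) is empty, and
$\alpha_i=k^{i-1}$. If $i=d$ then $q=0$, and (\ref{eq:gamma}) is the expression
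(\ref{eq:euler}) for $A(d-1,k-1)$.

For the remaining formula, fix $k$ and $q\le k-2$, and let $d$ vary. When $d=k$,
the space $W$ is spanned by one monomial, so $h(a,b)$ does not depend on $b$.
Since $p\ge1$, this means $\gamma_q(k)=0$. When $d>k$, we use
\begin{align*}
\Bigl[(k-\ell)\binom d\ell-k\binom{d-1}{\ell}\Bigr]\binom{\ell-1}{q}
&=-(d-k)\binom{d-1}{\ell-1}\binom{\ell-1}{q}\\
&=-(d-k)\binom{d-1}{q}\binom{p}{\ell-1-q}.
\end{align*}
With $\ell=q+1+j$, equations (\ref{eq:gamma}) and (\ref{eq:euler}) yield
\begin{align*}
\gamma_q(d)-k\,\gamma_q(d-1)
&=(d-k)\binom{d-1}{q}\sum_{j=0}^{k-q-2}(-1)^j\binom pj(k-q-1-j)^{p-1}\\
&=(d-k)\binom{d-1}{q}\,A(d-q-2,\,k-q-2).
\end{align*}
Iterating down to $\gamma_q(k)=0$, we arrive at
$$
\gamma_q(d)\;=\;\sum_{j=0}^{d-k-1}k^j\,(d-k-j)\binom{d-1-j}{q}\,
A(d-q-2-j,\,k-q-2).
$$
For $k=m-1$ and $q=d-i$, this is the asserted formula.
\end{proof}

Formula (\ref{eq:gamma}) covers both cases of the theorem at once. Its first
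term $k^p$ is the B\'ezout number, and the sum corrects for the base locus of
the gradient map.

\begin{example}
For $d=4$ and $m=3$, only $q=0$ has a correction. We get $\alpha_4=2^3-4$, as in
Example~\ref{ex:running}. For $d=7$ and $m=5$, formula (\ref{eq:gamma}) gives
$1,4,16,64$, followed by
\begin{gather*}
\alpha_5=4^4-35=221,\qquad \alpha_6=4^5-21\cdot2^5+70=422,\\
\alpha_7=4^6-7\cdot3^6+21\cdot2^6-35=302 .
\end{gather*}
These are the values tabulated in \cite[Section 6]{MSUZ}.
\hfill$\diamondsuit$
\end{example}

\section{Linear Sections}\label{sec:linear}

Two general theorems of \cite{MSUZ} explain what the numbers $\alpha_i$ say
about exponential varieties. We include proofs so that this account is complete.
The arguments in this section are classical, and we claim no novelty for them.

Let $f$ be a hyperbolic polynomial whose hyperbolicity cone $C\subset\R^d$
contains no line, with the sign chosen so that $f>0$ on $C$. We use the theorem
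of G{\aa}rding \cite{Gar} that $C$ is convex and that $t\mapsto f(w+t\theta)$
has only real roots for all $\theta\in C$ and $w\in\R^d$. Put $K=C^\vee$ and
$F=\nabla\log f$. Fix a $c$-dimensional subspace $\cL\subseteq\R^d$ that meets
$C$, and let $\pi:\R^d\to\R^d/\cL^\perp$ be the projection.

The first result follows from the barrier function argument of convex
optimization (cf.~\cite{Gul}). It needs no integral representation of $f$.

\begin{theorem}[{\cite[Theorem 4.5]{MSUZ}}]\label{thm:bijection}
The gradient map of $\log f|_\cL$ is the composition of two bijections
$$
C\cap\cL\;\overset{F}{\longrightarrow}\;F(C\cap\cL)
\;\overset{\pi}{\longrightarrow}\;{\rm int}\,\pi(K).
$$
\end{theorem}

\begin{proof}
The factorization is the chain rule. For $\theta\in C$ and $w\ne0$, write
$f(\theta+tw)=f(\theta)\prod_j(1+\lambda_jt)$ with $\lambda_j\in\R$. Some
$\lambda_j$ is nonzero, because $C$ contains no line. So $-\log f$ has second
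derivative $\sum\lambda_j^2>0$ along $w$, and it is strictly convex on $C$. If
$w\in\overline C$, then $\theta+tw\in C$ for all $t\ge0$, so all
$\lambda_j\ge0$ and $\langle F(\theta),w\rangle=\sum\lambda_j>0$. Thus
$F(C)\subseteq{\rm int}\,K$.

Conversely, let $\sigma\in{\rm int}\,K$. The strictly convex function
$\langle\sigma,\theta\rangle-\log f(\theta)$ on $C\cap\cL$ tends to $+\infty$
at the boundary and at infinity. So it has exactly one critical point, that is,
exactly one $\theta\in C\cap\cL$ satisfies $\pi F(\theta)=\pi(\sigma)$. Hence
$\pi\circ F$ maps $C\cap\cL$ bijectively onto
$\pi({\rm int}\,K)={\rm int}\,\pi(K)$, and both factors are bijections.
\end{proof}

The \emph{exponential variety} $Y$ is the Zariski closure of $F(C\cap\cL)$ in
$\C\PP^{d-1}$. By Theorem~\ref{thm:bijection}, it has dimension $c-1$, and
$\pi:Y\dashrightarrow\C\PP^{c-1}$ is dominant. The degree of this map is the
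\emph{ML degree} of $Y$. The left inequality below is a general fact about
projections; see \cite[Proposition 2.1]{JKW} and \cite[Section 2]{DMS}. We
derive it from Hilbert functions.

\begin{theorem}[{\cite[Theorem 5.5]{MSUZ}}]
We have $\,{\rm MLdegree}(Y)\le\deg Y\le\alpha_c$. Equality holds on the left
precisely when $Y$ misses $\cL^\perp$ in $\C\PP^{d-1}$.
\end{theorem}

\begin{proof}
Let $B$ be the homogeneous coordinate ring of $Y$, and let $P\subseteq B$ be the
polynomial ring in the $c$ linear forms that define $\pi$. The ML degree
$\delta$ is the degree of ${\rm Frac}\,B$ over ${\rm Frac}\,P$. Choose a basis
of this extension in one graded piece $B_e$. It generates a free $P$-module
$M\subseteq B$ of rank $\delta$, so
$$
\dim\,(B/M)_b\;=\;(\deg Y-\delta)\,\frac{b^{c-1}}{(c-1)!}+o(b^{c-1}).
$$
If $Y$ misses $\cL^\perp$, then $B$ is finite over $P$. So $B/M$ is a finitely
generated torsion $P$-module, and $\deg Y=\delta$. Otherwise, take
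$y\in Y\cap\cL^\perp$ and dehomogenize at $y$. For $b\ge e$, the resulting map
$B_b\to\mathcal O_{Y,y}/\mathfrak m_y^{\,b-e}$ is onto. It kills $M_b$, since
the generators of $P$ vanish at $y$. The dimension of the target is asymptotic
to $\mu\,b^{c-1}/(c-1)!$, where $\mu\ge1$ is the multiplicity of $Y$ at $y$.
Hence $\deg Y\ge\delta+\mu>\delta$.

For the right inequality, choose a flag
$\cL=\cL_c\subset\cdots\subset\cL_d=\R^d$ with $\dim\cL_j=j$. Let $X_j$ be the
closure of the graph of $\nabla f$ over the complex projective space of
$\cL_j$, and put $\beta_j=[X_j]\cdot H_\theta^{\,j-c}H_\sigma^{\,c-1}$. Then
$X_j$ is a component of a proper section of $X_{j+1}$ by a hyperplane in
$\theta$. The other components contribute nonnegatively, so
$\beta_j\le\beta_{j+1}$. Since $X_c$ maps onto $Y$, we conclude that
$\deg Y\le\beta_c\le\beta_d=\alpha_c$.
\end{proof}

\end{document}
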